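# Quantum Algorithm for Quadratic Nonlinear Systems of Equations up to the Contraction Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider preparing the amplitude-encoded solution of an $n$-dimensional quadratic nonlinear system of equations (QNSE). The algorithm of Xue, Xu, Wu and Guo requires two smallness conditions, one of which tightens without limit as the error $\epsilon$ decreases. We replace them by a single condition $\rho<1$, independent of $\epsilon$, where $\rho$ bounds the contraction rate of the Picard iteration at the solution. Our algorithm embeds the QNSE in a linear system that factorizes exactly, and it needs no initial guess. For sparsity $s$ and condition parameter $\kappa$, it makes

$$O\!\left(\frac{\kappa\sqrt s}{(1-\rho)^2}\log\Big(1+\frac{1-\rho}{\epsilon}\Big)\right)$$

queries. For fixed $\rho$ this equals the optimal cost of solving a *linear* system. For block-encoded input we prove matching lower bounds in $\kappa$, $\rho$ and $\epsilon$ at high precision and at constant precision. The threshold is sharp: for every fixed $\rho>1$, the problem requires $\Omega(n)$ queries.

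## I. Introduction

Steady flows, equilibria of reaction networks and implicit time steps all lead to large systems of nonlinear equations. A classical solver that stores the solution has a cost at least linear in the number of unknowns.

For linear systems, a quantum computer can prepare a state proportional to the solution at a cost polylogarithmic in the dimension [1,2]. The sparse query complexity of this task is now known to be $\Theta(\kappa\sqrt s\log(1/\epsilon))$ [3–6]. For nonlinear initial-value problems there are algorithms based on Carleman linearization [7–10]. They yield a steady state only when the flow converges to it.

Less is known for nonlinear algebraic systems. Grover search gives a polynomial speedup [11], and there are several quantum versions of Newton's method [12–14]. Deiml and Peterseim [14] treat general polynomial systems, given a preparable initial guess from which Newton's method converges quadratically. A Carleman-linearized fixed-point iteration has been applied to power flow [15]. To our knowledge, none of these methods comes with a matching lower bound in its nonlinearity parameter.

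Our starting point is the algorithm of Xue, Xu, Wu and Guo [16] for the QNSE $F_0+F_1x+F_2x^{\otimes2}=0$. Put

$$\alpha=\|F_1^{-1}\|\|F_0\|,\qquad \beta=\|F_1^{-1}\|\|F_2\|,\qquad R=4\alpha\beta .$$

Their theorem assumes

$$\max\{R,\|F_0\|\}<\sqrt2/2,\qquad G:=\|F_1^{-1}\|\,[1+(c+1)\|F_2\|]<1,$$

where the truncation order $c$ grows like $\log(1/\epsilon)$. Together these force $(c+1)\alpha\beta<\sqrt2/2$, and $\alpha\beta$ is invariant under rescaling. So for any fixed system with $F_2\ne0$, the hypotheses fail once $\epsilon$ is small enough. Their query bound is $\kappa_{F_1}s$ times a polylogarithm, where $\kappa_{F_1}$ is the condition number of $F_1$. Further factors diverge when $G\to1$ or when the solution is small.

We improve both the hypotheses and the cost. The condition on $G$ disappears. Our algorithm covers every system with $R\le1$, energy-conserving systems with symmetric positive definite $F_1$ up to $R<4$, and some systems with arbitrarily large $R$. For fixed $R<1$ the cost becomes $O(\kappa_{F_1}\sqrt s\log(1/\epsilon))$, whatever the norm of the solution.

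Several ingredients come from earlier work. Representing a quadratic equation by a stack process, and factorizing the resulting Toeplitz-like operator, are classical for tree-like Markov chains with nonnegative coefficients [17–19]. The $\sqrt s$ scaling adapts the auxiliary-variable construction of Ref. [4]. The final step uses transducers [20] and the resolvent-norm viewpoint of Ref. [21]. Our contributions are the Hilbert-space embedding and its analysis, a precision bound that interpolates between catalyst and resolvent norms, and the lower bounds in $\rho$.

Section II states the problem and Sec. III describes the algorithm. Section IV gives the main theorems, Sec. V gives applications, and Sec. VI discusses what remains open. The lemmas and theorems are proved in the appendices.

## II. Quadratic Nonlinear System of Equations

We consider

$$F_0+F_1x+F_2x^{\otimes2}=0,\tag{1}$$

with $0\neq F_0\in\mathbb C^n$, $F_1\in\mathbb C^{n\times n}$ and $F_2\in\mathbb C^{n\times n^2}$. Norms are Euclidean or spectral, and the standard basis is $e_0,e_1,\dots$. The input is given as follows.

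1. The norm $\|F_0\|$ is known, and an oracle prepares $F_0/\|F_0\|$.
2. Bounds $a_j\ge\|F_j\|$ are known for $j=1,2$.
3. In the *sparse model*, $F_1$ and $F_2$ have at most $s$ nonzero entries in each row and column. We have the standard value oracles and in-place location oracles, for both rows and columns [2,4].
4. In the *block model*, we instead have unitaries that contain $F_j/a_j$ as a block [22]. In this model we set $s=1$ in all bounds.

Oracles may be controlled and inverted, and we count calls to all of them.

Define $M(x)v=F_1v+F_2(x\otimes v)$, so that Eq. (1) reads $M(x)x=-F_0$.

**Problem 1.** We are given $r,\mu>0$, $0\le\rho<1$ and $0<\epsilon\le1/4$. We are promised that Eq. (1) has a solution $x^*$ for which $M=M(x^*)$ is invertible and

$$\|x^*\|\le r,\qquad \|M^{-1}\|\le\mu,\qquad r\|M^{-1}F_2\|\le\rho .\tag{2}$$

Output a flag that signals success with probability at least $1/2$. Conditioned on success, the output state must be within trace distance $\epsilon$ of $x^*/\|x^*\|$.

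We write

$$a=\max\{\|F_0\|/r,\ a_1,\ ra_2\},\qquad \kappa=a\mu,\qquad g=1-\rho .$$

Since $\|M\|\le2a$, we may assume $\kappa\ge1$ by at most doubling $\mu$.

The Picard map $x\mapsto-M(x)^{-1}F_0$ has derivative $v\mapsto-M^{-1}F_2(v\otimes x^*)$ at $x^*$, and this derivative has norm at most $\rho$. Any solution $x'$ satisfies

$$x^*-x'=-M^{-1}F_2\big((x^*-x')\otimes x'\big).$$

Hence $x^*$ is the only solution of norm at most $r$.

## III. Quantum Stack Embedding Method

The algorithm has three steps.

1. Embed Eq. (1) in a block-tridiagonal linear system.
2. Truncate this system and block-encode it.
3. Extract the block of its solution that contains $x^*$.

### A. Linear embedding

Increasing $\rho$ to $1/4$ changes $g$ by a constant factor, so we assume $\rho\ge1/4$. Put $\theta=\sqrt\rho$ and

$$u=\frac{\theta x^*}{r},\qquad \tilde F_0=\frac{\theta F_0}{ra},\qquad \tilde F_1=\frac{F_1}{a},\qquad \tilde F_2=\frac{rF_2}{\theta a}.$$

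Then $\tilde F_0+\tilde F_1u+\tilde F_2u^{\otimes2}=0$, with $\|\tilde F_0\|,\|\tilde F_1\|\le1$ and $\|\tilde F_2\|\le2$. Let

$$\tilde M=\tilde F_1+\tilde F_2(u\otimes I)=M/a,\qquad C=-\tilde M^{-1}\tilde F_2 .$$

The promise (2) gives

$$\|u\|\le\theta,\qquad\|C\|\le\theta,\qquad\|\tilde M^{-1}\|\le\kappa.\tag{3}$$

Let $\mathcal F=\bigoplus_{k\ge0}(\mathbb C^n)^{\otimes k}$, and call the $k$th summand *level* $k$. Let $\phi$ be the unit vector $1$ at level $0$, and let $\Pi$ project onto level $1$. Define $A$ on $\mathcal F$ by

$$\begin{aligned}(Ay)_0&=y_0/\kappa,\\ (Ay)_k&=\tilde F_0\otimes y_{k-1}+(\tilde F_1\otimes I)y_k+(\tilde F_2\otimes I)y_{k+1}\qquad(k\ge1).\end{aligned}\tag{4}$$

The coefficients act only on the leading tensor factors, like operations on the top of a stack. Carleman linearization instead sums over all positions.

The analysis uses three operators that the algorithm never implements. For $k\ge1$ set

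$$(Ly)_k=u\otimes y_{k-1},\qquad(\hat Cy)_k=(C\otimes I)y_{k+1},\qquad(\hat My)_k=(\tilde M\otimes I)y_k .$$

At level $0$ set $(Ly)_0=(\hat Cy)_0=0$ and $(\hat My)_0=y_0/\kappa$.

**Lemma 1.** *The operator $A$ factorizes as*

$$A=\hat M(I-\hat C)(I-L).\tag{5}$$

*It is invertible, $A^{-1}\phi=\kappa\sum_{k\ge0}u^{\otimes k}$, and*

$$\|A^{-1}\|\le\frac{4\kappa}{g^2},\qquad\|A^{-1}\phi\|\le\frac{\kappa}{\sqrt g},\qquad\|\Pi A^{-1}\|\le\kappa\sqrt{\frac2g}.\tag{6}$$

The proof is in Appendix A. No truncation order appears in Eq. (6), which is why no analogue of $G<1$ is needed.

### B. Truncation and block encoding

Fix $c\ge3$, and let $A_c:\mathcal F_{\le c}\to\mathcal F_{\le c+1}$ be the restriction of $A$. We keep every equation that involves a retained unknown. The rectangular matrix $A_c$ therefore has a left inverse $A_c^L$, obtained by compressing $A^{-1}$, which obeys the operator bounds in Eq. (6).

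For $y^{(c)}=\sum_{k=0}^cu^{\otimes k}$, Eq. (5) gives

$$A_cy^{(c)}=\phi/\kappa-f,\qquad f=\hat M(I-\hat C)u^{\otimes(c+1)},\qquad\|f\|\le4\|u\|^{c+1}.\tag{7}$$

The residual $f$ lies in levels $c$ and $c+1$.

**Lemma 2.** *There are an auxiliary space $\mathcal E$, a known number $\lambda=\Theta(\sqrt s)$ with $\lambda\ge1$, and a matrix $N:\mathcal F_{\le c}\oplus\mathcal E\to\mathcal F_{\le c+1}\oplus\mathcal E$ with the following properties.*

1. *$N$ has a block encoding of normalization $1$ that uses $O(1)$ queries.*
2. *There is a map $Y$ with $\|Y\|\le3$ such that $N(y\oplus Yy)=\lambda^{-1}A_cy\oplus0$ for all $y$.*
3. *$N$ has a left inverse with $\|N^L\|=O(\kappa\sqrt s/g^2)$ and $\|\Pi N^L\|=O(\kappa\sqrt{s/g})$.*
4. *For $v$ in level $1$, the $\mathcal F$-component of $Nv$ lies in levels $1$ and $2$.*

The proof is in Appendix B.

### C. Solving and measurement

We need only level $1$ of the solution, and the last two bounds in Eq. (6) are much smaller than the first. The next lemma exploits this. We say that a circuit *produces* $\psi$ if its accepted branch is the unnormalized vector $\psi$.

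**Lemma 3.** *Let $N$ have a block encoding $U$ of normalization $1$ and a left inverse $N^L$. Let $\Pi$ be a projector on the domain of $N$, and let $b=Ny$ be a unit vector with $\Pi N^\dagger b=0$. Suppose that*

$$\|N^L\|\le\Lambda,\qquad \|y\|\le\Gamma,\qquad\|\Pi N^L\|\le\Gamma,\qquad0<t\le\min\{1,\Lambda/\Gamma^2\},$$

*and put $\xi=t\Pi y$. For every $\delta>0$, a circuit with*

$$K=O\!\left(1+\Lambda\log\Big(1+\frac{t\Gamma^2}{\Lambda\delta}\Big)\right)$$

*calls to $U$, to a preparation of $b$, and to their inverses produces a vector within $\delta$ of $\sqrt2\,\xi/(1+\|\xi\|^2)$.*

*Replacing $b$ in this circuit by a unit vector $b'$ with $\Pi N^\dagger b'=0$ changes the result by $O(K\|b-b'\|)$.*

The proof is in Appendix C.

With Lemma 2, this produces $\sqrt2\,u/(1+\|u\|^2)$ up to a small error. We first run the circuit at constant precision to test whether $\|x^*\|$ is comparable to $r$. If it is, we run the circuit at precision $\Theta(\epsilon)$ and measure the flag. Otherwise we halve $r$, which makes the gap constant, and use an ordinary linear-system solver.

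## IV. Main Result

**Theorem 1.** *In either input model, Problem 1 can be solved with*

$$Q=O\!\left(\frac{\kappa\sqrt s}{(1-\rho)^2}\log\Big(1+\frac{1-\rho}{\epsilon}\Big)\right)\tag{8}$$

*queries. The number of other gates is $Q\,g^{-1}\operatorname{polylog}(n\kappa/(g\epsilon))$.*

The proof is in Appendix D. At high precision, Eq. (8) is at most $O(\kappa\sqrt s\,g^{-2}\log(1/\epsilon))$. At constant precision it is only $O(\kappa\sqrt s/g)$.

**Theorem 2.** *There is an absolute constant $c_1>0$ for which the following hold.*

*(a) In the block model, let $\kappa\ge10$, $5/6\le\rho<1$ and $\epsilon\le c_1g$. Then Problem 1 requires $\Omega(\kappa g^{-2}\log(1+g/\epsilon))$ queries.*

*(b) In the block model, for the same $\kappa$ and $\rho$ and every $\epsilon\le1/4$, it requires $\Omega(\kappa/g)$ queries.*

*(c) In the sparse model, for every $\rho$ and sufficiently large $\kappa$, $s$ and $1/\epsilon$, it requires $\Omega(\kappa\sqrt s\log(1/\epsilon))$ queries.*

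*(d) If the promise (2) is relaxed to any fixed $\rho>1$, then $\Omega(n)$ sparse queries are required for every $\epsilon<(1-1/\rho)^2/2$. This holds even when $s=1$, $\kappa\le\rho(1+\rho)$, and the solution is unique.*

The proof is in Appendix E. Part (c) is the known bound for linear systems [4,6].

Thus Eq. (8) is optimal in the sparse model for each fixed $\rho<1$. In the block model it is optimal jointly in $\kappa$, $\rho$ and $\epsilon$, both for $\epsilon\le c_1g$ and for constant $\epsilon$.

## V. Application

We give three classes of systems for which the promise (2) can be checked from the coefficients. The upper bounds are stated in the sparse model, with the norms that appear taken as known.

### A. The homotopy perturbation regime

Reference [16] targets the sum $x^*=\sum_i\nu_i$, where

$$\nu_0=-F_1^{-1}F_0,\qquad \nu_i=-F_1^{-1}F_2\sum_{j<i}\nu_j\otimes\nu_{i-1-j}.$$

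**Corollary 1.** *If $R<1$, this solution can be prepared with*

$$O\!\left(\frac{\kappa_{F_1}\sqrt s}{1-R}\log\Big(1+\frac{\sqrt{1-R}}{\epsilon}\Big)\right)\tag{9}$$

*queries. For every $R\le1$, including $R=1$, $O(\kappa_{F_1}\sqrt s/\epsilon^2)$ queries suffice.*

*Proof.* Induction gives $\|\nu_i\|\le\|\nu_0\|\,\mathrm{Cat}_i\,(R/4)^i$, where $\mathrm{Cat}_i$ is the $i$th Catalan number. For $R\le1$ the series therefore converges absolutely to a solution, with

$$\|x^*\|\le r:=\frac{2\alpha}{1+\sqrt{1-R}},\qquad \beta r=\frac{1-\sqrt{1-R}}2 .$$

Let $R<1$. A Neumann series for $M^{-1}$ shows that Eq. (2) holds with $\mu=2\|F_1^{-1}\|$ and $\rho=\beta r/(1-\beta r)$. Hence $\sqrt{1-R}\le g\le2\sqrt{1-R}$. Both $\|F_0\|/r$ and $r\|F_2\|$ are at most $1/\|F_1^{-1}\|\le\|F_1\|$, so $\kappa=2\kappa_{F_1}$. Theorem 1 gives Eq. (9).

For the second claim, replace $F_2$ by $pF_2$ with $p<1$. This multiplies $\nu_i$ by $p^i$, so it moves the solution by at most

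$$\|\nu_0\|\sum_i\mathrm{Cat}_i\,4^{-i}(1-p^i)\le2\|\nu_0\|\sqrt{1-p}\le3\|x^*\|\sqrt{1-p}.$$

The last step uses $\|\nu_0\|\le\|x^*\|+\beta\|x^*\|^2\le\frac32\|x^*\|$. Take $1-p=(\epsilon/6)^2$ and apply Eq. (9) with error $\epsilon/2$. ∎

For $R>1$, the scalar equation $x=\alpha+\beta x^2$ has no real solution. Appendix E also shows that the factor $1/(1-R)$ is necessary at high precision in the block model.

### B. Energy-conserving nonlinearities

Suppose that the coefficients are real and that, for some $\nu>0$ and all real $v,v'$,

$$v^TF_1v\ge\nu\|v\|^2,\qquad v^TF_2(v'\otimes v)=0 .$$

Galerkin discretizations of the stationary Navier–Stokes equations have this structure.

**Corollary 2.** *If $\rho:=\|F_0\|\|F_2\|/\nu^2<1$, the real solution is unique and can be prepared at the cost (8), with $\kappa=\|F_1\|/\nu$.*

*Proof.* For real $x$ and $v$ we have $v^TM(x)v\ge\nu\|v\|^2$, so $\|M(x)^{-1}\|\le1/\nu$. The Picard map therefore sends $\mathbb R^n$ continuously into the ball of radius $r=\|F_0\|/\nu$. Brouwer's theorem gives a solution, and every real solution lies in this ball. The promise (2) holds with $\mu=1/\nu$, and $a=\|F_1\|$. ∎

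This is the classical small-data uniqueness condition [23], expressed in the norms used here. For symmetric $F_1$, with $\nu$ its smallest eigenvalue, it reads $R<4$.

### C. Arbitrarily large $R$

Let $F_1$ be Hermitian with spectrum in $[1,2]$. Let $F_2(v\otimes v')=v_0v'$ and $F_0=-be_0$ with $b>0$, so that $R\ge b$.

There is a solution $x^*=b(F_1+t)^{-1}e_0$, where $t$ is the positive root of $t=b\langle e_0,(F_1+t)^{-1}e_0\rangle$. The spectral bounds give

$$t(1+t)\le b\le t(2+t),\qquad\|x^*\|^2\le\frac{bt}{1+t}.$$

Hence Eq. (2) holds with $r=\sqrt{b+1/4}-1/2$, $\mu=(1+b)^{-1/2}$ and $\rho=r\mu$. Here $g\ge\mu/2$ and $\kappa\le2$. The cost is $O((1+b)\sqrt s\log(1/\epsilon))$ for every $b$. For $F_1=I$, by comparison, the homotopy series diverges as soon as $b>1/4$.

## VI. Conclusion and Discussion

For any fixed $\rho<1$, a sparse quadratic system has the same quantum query complexity as a sparse linear system. For any fixed $\rho>1$, linearly many queries in the dimension can be necessary.

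Some questions remain.

- Our upper and lower bounds do not match for $g\ll\epsilon\ll1$.
- The joint optimality in $\rho$ is proved only in the block model, and Theorem 2(a) uses complex coefficients.
- The algorithm needs valid values of $r$, $\mu$ and $\rho$. Section V supplies them for three classes of systems.
- The promise uses the Euclidean norm of $x^*$, which can grow under mesh refinement. Applications to differential equations must account for this.

## Appendix A: Proof of Lemma 1

Put $w=(I-L)y$. For $k\ge1$,

$$\begin{aligned}(\hat M(I-\hat C)w)_k&=(\tilde M\otimes I)w_k+(\tilde F_2\otimes I)w_{k+1}\\&=\big([\tilde M-\tilde F_2(u\otimes I)]\otimes I\big)y_k-(\tilde Mu)\otimes y_{k-1}+(\tilde F_2\otimes I)y_{k+1}.\end{aligned}$$

The square bracket equals $\tilde F_1$, and $\tilde Mu=-\tilde F_0$. So this expression is $(Ay)_k$. At level $0$ both sides equal $y_0/\kappa$. This proves Eq. (5).

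By Eq. (3), $\|L\|,\|\hat C\|\le\theta$ and $\|\hat M^{-1}\|\le\kappa$. Therefore

$$\|A^{-1}\|\le\kappa(1-\theta)^{-2}\le4\kappa/g^2 .$$

Since $\hat C\phi=0$, we have $A^{-1}\phi=\kappa\sum_ku^{\otimes k}$. Its norm is at most $\kappa(1-\theta^2)^{-1/2}=\kappa/\sqrt g$.

Finally,

$$\Pi(I-L)^{-1}(I-\hat C)^{-1}v=v_0u+\sum_{j\ge0}(\hat C^jv)_1 ,$$

and the $j$th summand has norm at most $\theta^j\|v_{j+1}\|$. By Cauchy–Schwarz the total has norm at most $\sqrt{\theta^2+1/g}\,\|v\|\le\sqrt{2/g}\,\|v\|$. Multiplying by $\|\hat M^{-1}\|$ gives the last bound. ∎

## Appendix B: Proof of Lemma 2

Store a basis vector of $\mathcal F_{\le c+1}$ as a level counter and $c+1$ index registers, with unused registers set to zero. Each term in Eq. (4) is then an operation on the leading registers, combined with a register shift and a counter update. The term containing $\tilde F_0$ prepares a state in an empty register.

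*Block model.* The four terms of Eq. (4) have block encodings with normalizations $1,1,1,2$. Their linear combination [22] encodes $N=A_c/5$. Take $\mathcal E=0$ and $\lambda=5$.

*Sparse model.* Write $A_c=S+Z$, where $S$ contains the terms with $\tilde F_1$ and $\tilde F_2$. Then $\|S\|\le3$, and $S$ has at most $d=2s$ nonzero entries in each row and column. Its values, its row lists $\mathcal N(i)$ and its column lists $\mathcal N'(j)$ are available with $O(1)$ queries. The remainder $Z$ has a block encoding of normalization $2$.

Let $\mathcal E$ be spanned by the pairs $|i,j\rangle$ of a row index and a column index. Following the idea of Ref. [4], define

$$P_1|i\rangle=\frac1{\sqrt d}\sum_{j\in\mathcal N(i)}|i,j\rangle,\qquad P_2|j\rangle=\frac1{\sqrt d}\sum_{i\in\mathcal N'(j)}|i,j\rangle,\qquad\Delta=\operatorname{diag}(S_{ij}).$$

Lists at boundary levels may be shorter than $d$. In all cases $P_1$ and $P_2$ are contractions, and $P_1^\dagger\Delta P_2=S/d$. Put

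$$\Theta=(I+d\Delta^\dagger\Delta)^{-1/2},\qquad Y=\sqrt d\,\Delta P_2,\qquad X=P_1^\dagger\Theta^{-1}.$$

The columns of $Y$ are orthogonal and have the same norms as the columns of $S$, so $\|Y\|\le3$. The rows of $X$ are orthogonal, with squared norms at most $1+\sum_j|S_{ij}|^2\le10$. Also $\|\Theta^{-1}\|\le\sqrt{1+9d}$. Define $N$ by

$$5N=\begin{pmatrix}Z/\sqrt d&P_1^\dagger\\-\Theta Y&\Theta\end{pmatrix}=\begin{pmatrix}I&X\\0&I\end{pmatrix}\begin{pmatrix}A_c/\sqrt d&0\\0&\Theta\end{pmatrix}\begin{pmatrix}I&0\\-Y&I\end{pmatrix}.\tag{B1}$$

The second equality uses $X\Theta Y=S/\sqrt d$.

The matrices $P_1$ and $P_2$ are block-encoded by location queries. The diagonal contractions $\Theta$ and $\sqrt d\,\Theta\Delta$ are block-encoded by value queries and a controlled rotation. Thus the four blocks of $5N$ have normalizations at most $2,1,1,1$, which proves property 1.

Equation (B1) gives property 2 with $\lambda=5\sqrt d$. Property 4 follows from the form of $Z$. Inverting the factors in Eq. (B1), with $A_c^L$ in the middle, gives a left inverse with

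$$\|N^L\|=O\big(\sqrt d\,(\|A_c^L\|+1)\big),\qquad\Pi N^L=5\sqrt d\,\Pi A_c^L\,\begin{pmatrix}I&-X\end{pmatrix}.$$

Property 3 now follows from Lemma 1. ∎

In either model the encoding uses $O(c)$ operations on index registers, besides arithmetic for rotation angles.

## Appendix C: Proof of Lemma 3

**Step 1: a quantum walk.** Let $\mathcal C$ and $\mathcal R$ be the input and output subspaces of the block encoding. Let $J$ be the restriction of $U^\dagger$ to $\mathcal R$. It is an isometry, with $J^\dagger v=Nv$ for $v\in\mathcal C$. Put

$$R_{\mathcal C}=2\Pi_{\mathcal C}-I,\qquad W=R_{\mathcal C}(I-2JJ^\dagger),\qquad H=\Pi_{\mathcal C}+JJ^\dagger-I .$$

Then $W$ is unitary, $H$ is Hermitian, and $I-W=2R_{\mathcal C}H$. For $v\in\mathcal C$ and $w\in\mathcal R$,

$$Hv=JNv,\qquad HJw=N^\dagger w .$$

The space $\mathcal L=\mathcal C+JN\mathcal C$ is invariant under $R_{\mathcal C}$, $W$ and $H$, and we work inside it. By the singular value decomposition, the eigenvalues of $H^2$ on $\mathcal L$ are the squared singular values of $N$. Therefore

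$$\|H^{-1}\|\le\Lambda,\qquad H^{-1}Jb=y,\qquad H^{-1}v=J(N^+)^\dagger v\quad(v\in\mathcal C).\tag{C1}$$

Here $N^+$ is the pseudoinverse. It equals $N^L$ times the projector onto the range of $N$, so $\|\Pi N^+\|\le\Gamma$.

Let $\mathcal P=\mathbb C|\mathrm{in}\rangle\oplus\operatorname{ran}\Pi$ be a separate space. Define $V:\mathcal P\to\mathcal L$ by $V|\mathrm{in}\rangle=Jb$ and $Vv=v$. It is an isometry because $\Pi N^\dagger b=0$. Equation (C1) gives $\|H^{-1}V\|\le\sqrt2\,\Gamma$.

Since $W$ is unitary, the operator

$$\Xi=V^\dagger(I+W)(I-W)^{-1}V=V^\dagger H^{-1}R_{\mathcal C}V-I$$

is anti-Hermitian. For $v\in\operatorname{ran}\Pi$, Eq. (C1) gives $\Xi v=\langle y,v\rangle|\mathrm{in}\rangle$. Moreover,

$$H^{-1}R_{\mathcal C}Jb=H^{-1}(2N^\dagger b-Jb)=2Jb-y,\qquad\langle Jb,y\rangle=1 .$$

Hence $\Xi|\mathrm{in}\rangle=-\Pi y$, and

$$t\,\Xi=|\mathrm{in}\rangle\langle\xi|-|\xi\rangle\langle\mathrm{in}| .\tag{C2}$$

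**Step 2: a transducer.** Put $\eta=2t/(1+t)$ and $\sigma=2\sqrt t/(1+t)$. On $\mathcal L\oplus\mathcal P$ define the unitary

$$\mathsf S=\begin{pmatrix}D&B\\B'&E\end{pmatrix}=\begin{pmatrix}W&0\\0&I\end{pmatrix}\begin{pmatrix}I-\eta VV^\dagger&\sigma V\\-\sigma V^\dagger&(1-\eta)I\end{pmatrix}.$$

The second factor is a product of two commuting rotations. One mixes $\operatorname{ran}\Pi$ with its copy, and the other mixes $|\mathrm{in}\rangle$ with $U^\dagger b$. So $\mathsf S$ costs $O(1)$ calls. It changes by $O(\|b-b'\|)$ when $b$ is replaced by $b'$, which will give the last claim of the lemma.

Let $Z=(I-W)^{-1}W$. Then $Z=-[(I-W)^{-1}]^\dagger=-\frac12R_{\mathcal C}H^{-1}$, and so

$$\|ZV\|=\|V^\dagger(I-W)^{-1}\|\le\Gamma/\sqrt2 .$$

Put

$$\Sigma=I+\eta V^\dagger ZV=\frac{I+t\Xi}{1+t},\qquad\text{so that}\qquad\|\Sigma^{-1}\|\le1+t .$$

Since $I-D=I-W+\eta WVV^\dagger$, the Woodbury identity gives

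$$\begin{aligned}(I-D)^{-1}&=(I-W)^{-1}-\eta ZV\Sigma^{-1}V^\dagger(I-W)^{-1},\\(I-D)^{-1}B&=\sigma ZV\Sigma^{-1},\\ B'(I-D)^{-1}&=-\sigma\Sigma^{-1}V^\dagger(I-W)^{-1}.\end{aligned}$$

It follows that

$$\|(I-D)^{-1}\|\le\frac\Lambda2+t\Gamma^2\le2\Lambda,\qquad\|B'(I-D)^{-1}\|\,\|(I-D)^{-1}B\|\le2t\Gamma^2.\tag{C3}$$

Using $\sigma^2=\eta(2-\eta)$, we also obtain

$$\mathsf T:=E+B'(I-D)^{-1}B=2(I+t\Xi)^{-1}-I .$$

By Eq. (C2), $(I+t\Xi)^{-1}|\mathrm{in}\rangle=(|\mathrm{in}\rangle+\xi)/(1+\|\xi\|^2)$. The component of $\mathsf T|\mathrm{in}\rangle$ in $\operatorname{ran}\Pi$ is therefore $2\xi/(1+\|\xi\|^2)$.

**Step 3: a finite circuit.** Set

$$m=\lceil4e\Lambda\rceil,\qquad\zeta=\frac{t\Gamma^2}{\Lambda\delta},\qquad K=\lceil m\log(1+\zeta)\rceil,\qquad\ell=\lfloor K/m\rfloor .$$

Let $X_1\le K$ be a sum of $\ell$ independent uniform variables on $\{0,\dots,m-1\}$. Let $X=X_0+X_1$, where $X_0$ is independent and uniform on $\{0,\dots,K-1\}$.

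Attach to $\mathcal P$ a clock with positions $j=-K,\dots,K-1$. For each $j$ in increasing order, apply $\mathsf S$ to $\mathcal L\oplus(\mathcal P\otimes|j\rangle)$. An input at position $j$ then reaches position $i\ge j$ through the operator $\mathsf T_{i-j}$, where

$$\mathsf T_0=E,\qquad \mathsf T_l=B'D^{l-1}B\quad(l\ge1).$$

Start with zero amplitude in $\mathcal L$, in the state

$$|\mathrm{in}\rangle\otimes\frac1{\sqrt{2K}}\sum_j\Pr[X_1\ge-j]\,|j\rangle .$$

This vector has norm at most $1$, and we put the missing amplitude in a rejected branch. At the end, project the clock onto $K^{-1/2}\sum_{i=0}^{K-1}|i\rangle$.

The resulting coefficient of $\mathsf T_l|\mathrm{in}\rangle$ is $\Pr[X\ge l]/\sqrt2$. Summing the geometric series gives

$$\sum_{l\ge0}\Pr[X\ge l]\,\mathsf T_l=\mathsf T-B'(I-D)^{-1}\,\mathbb E[D^X]\,B ,$$

where

$$\mathbb E[D^X]=\frac{I-D^K}{K}\left[\frac{(I-D^m)(I-D)^{-1}}m\right]^{\ell}(I-D)^{-1}.$$

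Since $\|D\|\le1$, Eq. (C3) bounds the norm of the square bracket by $4\Lambda/m\le1/e$. The error is therefore at most

$$\frac{4t\Gamma^2}{K}e^{-\ell}\le\frac{4e\,t\Gamma^2}{Ke^{K/m}}\le\frac{4e\,t\Gamma^2}{m\zeta}\le\delta ,$$

where we used $(1+\zeta)\log(1+\zeta)\ge\zeta$. Accepting the component in $\operatorname{ran}\Pi$ proves the lemma. ∎

## Appendix D: Proof of Theorem 1

We use the following result of Costa et al. [3], as stated in Ref. [4]. Suppose that an invertible matrix of norm at most $1$ is block-encoded and that its inverse has norm at most $\Lambda$. Then the normalized solution for a preparable right-hand side can be obtained to error $\epsilon$, with flagged success probability at least $1/2$, using $O(\Lambda\log(1/\epsilon))$ queries.

**The basic circuit.** Let $0<\delta\le1$. With $f$ from Eq. (7), put

$$\chi=\|\phi-\kappa f\|\ge1,\qquad b=\frac{\phi-\kappa f}{\chi},\qquad y=\frac{\lambda\kappa}{\chi}\big(y^{(c)}\oplus Yy^{(c)}\big),\qquad t=\frac1{\lambda\kappa}.$$

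Lemma 2 gives $Ny=b$ and $\Pi N^\dagger b=\Pi N^\dagger\phi=0$. Moreover, $t\Pi y=u/\chi$.

The bounds required by Lemma 3 hold with $\Gamma=C_1\kappa\sqrt{s/g}$ and $\Lambda=t\Gamma^2/g$, for a sufficiently large absolute constant $C_1$. Hence

$$K=O\big(\kappa\sqrt s\,g^{-2}\log(1+g/\delta)\big).\tag{D1}$$

We run the circuit with the known vector $\phi$ in place of $b$. Both $\|b-\phi\|$ and $\chi-1$ are at most $4\kappa\theta^{c+1}$, and $\theta\le e^{-g/2}$. A choice $c=O(g^{-1}\log(2K\kappa/\delta))$ therefore produces a vector within $O(\delta)$ of

$$\psi=\frac{\sqrt2\,u}{1+\|u\|^2},\qquad \frac{\|u\|}{\sqrt2}\le\|\psi\|\le\sqrt2\,\|u\| .$$

**Testing the norm.** If $\|x^*\|\ge r/2$, then $\|\psi\|\ge\theta/(2\sqrt2)$. If $\|x^*\|\le r/8$, then $\|\psi\|\le\theta/(4\sqrt2)$. Since $\theta\ge1/2$, the acceptance probabilities in these two cases differ by a constant.

Run the circuit $O(\log(1/\epsilon))$ times with a small constant $\delta$. Except with probability $\epsilon/10$, this certifies correctly either $\|x^*\|>r/8$ or $\|x^*\|<r/2$. By Eq. (D1) the test costs $O(\kappa\sqrt s\,g^{-1}\log(1/\epsilon))$. This is within Eq. (8), because concavity gives

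$$\log(1+1/\epsilon)\le g^{-1}\log(1+g/\epsilon).\tag{D2}$$

**The case $\|x^*\|>r/8$.** Here $\|\psi\|=\Omega(1)$. Take $\delta$ to be a small multiple of $\epsilon$. A constant number of repetitions succeeds with probability at least $3/4$ and has error at most $\epsilon/2$.

**The case $\|x^*\|<r/2$.** The promise now holds with $r/2$ in place of $r$ and with $\rho=1/2$, while $\kappa$ at most doubles. Construct $N$ with these parameters, so that $\theta=1/\sqrt2$ and $\|N^L\|\le\Lambda=O(\kappa\sqrt s)$.

Put $v=-\sum_{k=1}^cu^{\otimes k}$ and $y=\lambda(v\oplus Yv)$. Since $A\phi=\phi/\kappa+\tilde F_0$, Eq. (7) gives $Ny=\tilde F_0+f$. Consider the standard augmented least-squares matrix [24],

$$\mathsf H=\begin{pmatrix}I/\Lambda&N\\N^\dagger&0\end{pmatrix}.$$

Its eigenvalues are $1/\Lambda$ and $\frac1{2\Lambda}\pm\big(\frac1{4\Lambda^2}+\varsigma^2\big)^{1/2}$, where $\varsigma\ge1/\Lambda$ ranges over the singular values of $N$. Thus $\|\mathsf H^{-1}\|\le2\Lambda$. The matrix $\mathsf H/2$ can be block-encoded with $O(1)$ queries.

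We have $\mathsf H(0\oplus y)=(\tilde F_0+f)\oplus0$ and $\|y\|\ge\|u\|$. So $\mathsf H^{-1}(\tilde F_0\oplus0)$ equals $0\oplus y$ up to relative error $8\Lambda\theta^c$. Choose $c=O(\log(\Lambda/\epsilon))$ to make this a small multiple of $\epsilon$.

Level $1$ of $y$ is $-\lambda u$, and it carries at least $1/20$ of $\|y\|^2$. Apply the solver of Ref. [3] and measure the level. A constant number of repetitions gives success probability at least $3/4$ and error at most $\epsilon/2$. The cost is $O(\kappa\sqrt s\log(1/\epsilon))$, which is within Eq. (8) by Eq. (D2).

**Total.** Including the possible failure of the test, the success probability exceeds $1/2$. The conditional error is at most $\epsilon/2+\epsilon/5$.

Each query is accompanied by $O(c)$ register operations, clock controls, and rotations computed to precision $O(\epsilon/Q)$. Preparing the clock state takes $O(K)$ rotations. This gives the gate bound. ∎

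## Appendix E: Proof of Theorem 2

The high-precision bound rests on a square-root singularity. Let $0<\gamma\le1/2$ and $\omega\ge1$. For $|z|=1$, put $w(z)=2+\omega(1-z)$, and let $y(z)$ be the root of smaller modulus of

$$y^2-w(z)\,y+1-\gamma^2=0 .$$

**Lemma 4.** *We have $|y(z)|\le1-\gamma$. Moreover, there is an absolute constant $c_0>0$ with the following property.*

*Let $0<h\le1$ and $\epsilon\le h^2/4$. Suppose that an algorithm makes $T$ controlled calls to the phases $z^{\pm1}$. Suppose that for every $z$ it succeeds with probability at least $1/2$, and that its conditional output is within trace distance $\epsilon$ of the state proportional to $(h,y(z))$. Then*

$$\epsilon\ge c_0\,\gamma\,h^{1/c_0}\exp\!\Big(-\frac{T\gamma^2}{c_0\,\omega}\Big).$$

*Proof.* Put $q=\sqrt{1-\gamma^2}$. Let $d\nu(\tau)=(2\pi)^{-1}\sqrt{4-\tau^2}\,d\tau$ be the semicircle measure on $[-2,2]$. The formula for its Stieltjes transform gives

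$$y(z)=q^2\int\frac{d\nu(\tau)}{w(z)-q\tau}=\frac{q^2}{\omega}\int\frac{t\,d\nu(\tau)}{1-tz},\qquad t=\frac{\omega}{\omega+2-q\tau}\in(0,1).\tag{E1}$$

In particular, $|y(z)|\le y(1)=1-\gamma$.

Let $\varrho(z)$ be the unnormalized output on success. Its entries are Laurent polynomials in $z$ with exponents in $[-2T,2T]$. The hypotheses give

$$h^2/8\le\varrho_{00}\le1,\qquad|y\varrho_{00}-h\varrho_{10}|\le\sqrt2\,\epsilon .$$

The second inequality holds because the row vector $(y,-h)$ annihilates the target state.

Define the polynomials

$$P=z^{2T}\varrho_{00},\qquad P_1=z^{2T}h\varrho_{10},\qquad\bar P(z)=\overline{P(\bar z)},\qquad P^*(z)=z^{4T}P(1/z).$$

Put $\delta=\gamma^2/\omega$, $m=\lceil1/\delta\rceil$ and $\Phi(z)=m^{-1/2}\sum_{j=0}^{m-1}z^j$.

The mean of $|(yP-P_1)\bar P\Phi^2|$ on the unit circle is at most $\sqrt2\,\epsilon$. Consider the Fourier coefficient of $(yP-P_1)\bar P\Phi^2$ at $z^{8T+2m-1}$. The polynomial $P_1\bar P\Phi^2$ has lower degree and does not contribute. Equation (E1) therefore gives

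$$\frac{q^2}{\omega}\int t^2\,|P^*(t)|^2\,\Phi(t)^2\,d\nu(\tau)\le\sqrt2\,\epsilon .\tag{E2}$$

The integrand is nonnegative, so we may restrict to $\tau\in[2-2\gamma^2,2-\gamma^2]$. In this range:

- $2-q\tau\le4\gamma^2\le1$, so $t\ge1/2$ and $1-t\le4\delta$.
- $dt/d\tau=qt^2/\omega$, so $t$ covers an interval $\mathcal I\subset[1-4\delta,1]$ of length $\Theta(\delta)$.
- The density of $\nu$ is $\Omega(\gamma)$.
- $\Phi(t)^2\ge mt^{2m}=\Omega(1/\delta)$.

Writing $\operatorname{avg}_{\mathcal I}$ for the average over $t\in\mathcal I$, we deduce from Eq. (E2) that

$$\gamma\operatorname{avg}_{\mathcal I}|P^*|^2=O(\epsilon).\tag{E3}$$

It remains to bound this average from below. The polynomial $P^*$ has degree at most $4T$ and modulus at most $1$ on the unit circle. Hence $\varphi=\log|P^*|-32T\delta$ is subharmonic and nonpositive on the upper half-disc of radius $8\delta$ centered at $1$.

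Let $z_0$ be the point of the upper unit semicircle with $|z_0-1|=\delta$. Then $\operatorname{Im}z_0\ge\delta/2$ and $|P^*(z_0)|\ge h^2/8$. After rescaling by $1/\delta$, the half-disc is fixed and $z_0$ lies in a fixed compact subset of its interior. The harmonic measure at $z_0$ therefore has density $\Omega(1/\delta)$ on $[1-4\delta,1]$.

The subharmonic mean inequality [25] now gives $\varphi(z_0)\le c'\operatorname{avg}_{\mathcal I}\varphi$ for an absolute constant $c'>0$. Consequently

$$\operatorname{avg}_{\mathcal I}\log|P^*|\ge-O\big(1+\log(1/h)+T\delta\big).$$

Jensen's inequality and Eq. (E3) finish the proof. ∎

**Part (a).** Take $\gamma=3g$, $\omega=(\kappa-6)/4$, and

$$F_0=-(1,\,1-\gamma^2),\qquad F_1=\operatorname{diag}(1,\,w(z)+1),\qquad F_2(v\otimes v')=-v_1(v_0'+v_1')\,e_1 .$$

Then $x^*=(1,y(z))$ is a solution, and

$$M=\begin{pmatrix}1&0\\-y&w+1-y\end{pmatrix},\qquad|w+1-y|\ge2+\gamma .$$

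For every $z$, the promise holds with $r=\sqrt2$ and $\mu=2$, since

$$r\|M^{-1}F_2\|\le\frac2{2+\gamma}\le1-g .$$

A linear combination block-encodes $F_1$ with $a_1=3+2\omega$, using one call to $z$. The other oracles do not depend on $z$, and we take $a_2=\sqrt2$. Thus $a\mu=\kappa$.

Lemma 4 with $h=1$ gives $T\ge c_0\omega\gamma^{-2}\log(c_0\gamma/\epsilon)$. For $\epsilon\le c_1g$ with $c_1$ small, this is the claimed bound.

**The factor $1/(1-R)$ in Corollary 1.** Take instead

$$F_0=-(\gamma,\,1-\gamma^2),\qquad F_1=\operatorname{diag}(2,\,w(z)),\qquad F_2(v\otimes v')=-v_1v_1'\,e_1 .$$

Here $R=\sqrt{1-\gamma^2+\gamma^4}$, so $1-R=\Theta(\gamma^2)$. The homotopy solution is $(\gamma/2,y(z))$. With $a_1=2+2\omega$, we have $a_1\|F_1^{-1}\|=1+\omega$.

Lemma 4 with $h=\gamma/2$ shows that

$$\Omega\!\left(\frac{a_1\|F_1^{-1}\|\log(1/\epsilon)}{1-R}\right)$$

block queries are needed whenever $\epsilon\le(1-R)^{C_2}$, for a sufficiently large absolute constant $C_2$.

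**Part (b).** Let $\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and consider the two real instances

$$F_0=-(2\rho,0),\qquad F_1^\pm=I\pm g\mathsf J,\qquad F_2(v\otimes v')=v_1\mathsf Jv' .$$

They have the orthogonal solutions $x^\pm=\rho(1,\pm1)$, with $M=I\pm\mathsf J$. Both satisfy Eq. (2) with $r=\sqrt2\rho$ and $\mu=1/\sqrt2$. Take $a_1=\sqrt2\kappa$ and $a_2=1$.

Put $X_\pm=F_1^\pm/a_1$ and $\varsigma^2=(1+g^2)/a_1^2$. The unitaries

$$\begin{pmatrix}X_\pm&\sqrt{1-\varsigma^2}\,I\\\sqrt{1-\varsigma^2}\,I&-X_\pm^\dagger\end{pmatrix}$$

are valid block encodings, and they differ in norm by $2g/a_1$. After $T$ queries, the two purified final states therefore differ by at most $2Tg/a_1$.

On success, measure the difference of the projectors onto $x^+$ and $x^-$; on failure, report $0$. The expectation is at least $1/4$ for one instance and at most $-1/4$ for the other. Hence $4Tg/a_1\ge1/2$, so $T=\Omega(\kappa/g)$.

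**Part (c).** References [4,6] show that $s$-sparse linear systems with $\|F_1\|\le1$ and $\|F_1^{-1}\|\le\kappa$ require $\Omega(\kappa\sqrt s\log(1/\epsilon))$ queries. Reference [4] proves this under the same success convention as Problem 1. Such a system is an instance of Problem 1 with $F_2=0$, $\|F_0\|=1$ and $r=\mu=\kappa$.

**Part (d).** Let $z_1,\dots,z_m$ be bits. Use the coordinates $0$ and $(j,p)$, where $0\le j\le m$ and $p\in\{0,1\}$, so that $n=2m+3$. Let $Se_{(j-1,p)}=e_{(j,p\oplus z_j)}$ for $1\le j\le m$, and let $S$ annihilate the other basis vectors. Put

$$F_0=-e_0-\varsigma e_{(0,0)},\qquad F_1=I,\qquad F_2(v\otimes v')=-\sqrt\rho\,v_0'\,Sv .$$

The system is triangular. Its only solution is

$$x^*=e_0+\varsigma\sum_{j=0}^m\rho^{j/2}e_{(j,\,z_1\oplus\cdots\oplus z_j)} .$$

Choose $\varsigma>0$, independently of the bits, so that $\|x^*\|^2=\rho$.

We have $M^{-1}=I+\sqrt\rho\,(Sx^*)e_0^T$ and $M^{-1}F_2=F_2$. So Eq. (2) holds with $r=\sqrt\rho$ and $\mu=1+\rho$, and $a=\rho$. The matrices are $1$-sparse, and each oracle call uses $O(1)$ bit queries.

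The term with $j=m$ has weight at least $(1-1/\rho)^2$ in the normalized solution. Measure the algorithm's output. If the algorithm succeeds and the result is $(m,p)$, answer $p$; otherwise answer at random.

For $\epsilon<(1-1/\rho)^2/2$, this gives the parity of the bits with probability greater than $1/2$ on every input. That requires at least $m/2$ bit queries [26], so the algorithm makes $\Omega(n)$ oracle calls. ∎
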